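\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\en}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Convergence to equilibrium for all masses in a cross-diffusion model for rival gangs}
\author{Claude}
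\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a two-species cross-diffusion model for rival gangs which loses parabolicity where the product of the densities exceeds one. Barbaro, Rodr\'iguez, Yolda\c{s} and Zamponi proved that its weak solutions converge to the constant state, without a rate, when both mean densities are at most one. We prove that every global weak solution converges, whatever the masses. The convergence is exponential, with an explicit exponent, unless both means equal one, in which case the rate is $t^{-1/2}$. The rates are optimal when the product of the means is not one, and when both means equal one. The proof uses an infinite family of nonconvex energy functionals, whose balance equations we establish for all weak solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behavior of the system
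\begin{equation}\label{sys}
\begin{cases}
\pa_t\rho_A=\dv(\na\rho_A+\rho_A\na\rho_B),\\
\pa_t\rho_B=\dv(\na\rho_B+\rho_B\na\rho_A),
\end{cases}\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
with initial and boundary conditions
\begin{equation}\label{bc}
\rho(0)=\rho^{in}\ \text{ in }\Omega,\qquad \pa_\nu\rho_A=\pa_\nu\rho_B=0\ \text{ on }\pa\Omega\times(0,\infty).
\end{equation}
Here $\rho=(\rho_A,\rho_B)$, and $\Omega\subset\R^2$ is a bounded, connected Lipschitz domain. The system was obtained in \cite{BRYZ} from the model of Alsenafi and Barbaro \cite{AB}, in which two gangs avoid each other's graffiti, by letting the graffiti equilibrate instantly. It conserves the means $\rho_i^\infty=\fint_\Omega\rho_i^{in}\dd x$, which we assume positive, and it is a formal gradient flow of
\[
\en[\rho]=\int_\Omega h(\rho)\dd x,\qquad h(\rho)=\rho_A\log\rho_A-\rho_A+\rho_B\log\rho_B-\rho_B+\rho_A\rho_B .
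\]
The diffusion matrix has eigenvalues $1\pm\sqrt{\rho_A\rho_B}$. Beyond the \emph{critical curve} $\Gamma=\{\rho_A\rho_B=1\}$, one eigenvalue is negative and $h$ is not convex.

Barbaro, Rodr\'iguez, Yolda\c{s} and Zamponi \cite{BRYZ} introduced a notion of weak solution adapted to this energy. Their Theorem~5.1 states that $\en[\rho(t)]\to\en[\rho^\infty]$, and that $\rho(t)\to\rho^\infty$ in $L^1(\Omega)$ provided that $\rho_A^\infty\le1$ and $\rho_B^\infty\le1$. It gives no rate, and to our knowledge it has not been improved. Later work has addressed related problems. Ducasse, Santambrogio and Yolda\c{s} \cite{DSY} constructed solutions of the gradient flow of the convex envelope of $h$, which is a different system. Fuest and Heydari \cite{FH} proved convergence for small data in the model with graffiti. Exponential decay for broad classes of cross-diffusion systems is obtained by Geltner and J\"ungel \cite{GJ} from convex entropies, which \eqref{sys} does not possess.

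We remove the restriction on the masses and add rates, for the same weak solutions as in \cite{BRYZ}. Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$, and let $\bar r=\sqrt{\rho_A^\infty\rho_B^\infty}$. Theorem~\ref{thm:main} shows that every global weak solution satisfies
\[
\|\rho(t)-\rho^\infty\|_{L^1(\Omega)}\le C\begin{cases}
e^{-\lambda_1(1-\bar r)t}&\text{if }\bar r<1,\\
e^{-\lambda_1(1+\bar r)t}&\text{if }\bar r\ge1\text{ and }\rho^\infty\ne(1,1),\\
t^{-1/2}&\text{if }\rho^\infty=(1,1).
\end{cases}
\]
The second line includes the linearly unstable states $\bar r>1$. It also includes the critical states other than $(1,1)$, at which the linearization has an infinite-dimensional kernel. Proposition~\ref{prp:opt} shows that the rates are attained for $\bar r\ne1$ and for $\rho^\infty=(1,1)$. At the other critical states we prove only the upper bound, and we do not know whether nonconstant global solutions exist there.

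There are two main difficulties. First, weak solutions satisfy an energy inequality only from time zero, and their gradients are not controlled on $\Gamma$. We prove that they nevertheless satisfy exact energy balances. This also justifies two facts used without detailed proof in \cite{BRYZ}: the pointwise form of the fluxes and the monotonicity of $\en$. Second, the relative energy need not be coercive. We therefore construct a family of Lyapunov functionals depending on a free function, and use it as a substitute for truncations in De Giorgi's iteration \cite{DG}.

Constructing entropies from a linear hyperbolic equation in the Riemann invariants goes back to Lax \cite{Lax}. Chen, J\"ungel and Zhang \cite{CJZ} develop this method for convex entropies of parabolic cross-diffusion systems, and Bothe \cite{Bo} uses one-sided entropies of this kind for Maxwell--Stefan systems. The additional point here is to prescribe the data on $\Gamma$, so that the Hessian changes signature exactly where the diffusion matrix does.

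In Section~\ref{S:energy} we construct the functionals. Section~\ref{S:weak} recalls the weak solutions and proves the energy balances. The main theorem is stated and proved in Section~\ref{S:long}, and its optimality is the content of Section~\ref{S:opt}.

\section{Energy functionals}\label{S:energy}

\subsection{Characteristic variables}
We write $(u,v)=(\rho_A,\rho_B)\in\R_+^2=[0,\infty)^2$ and
\[
a=\sqrt u,\quad b=\sqrt v,\quad r=ab,\quad s=a+b,\quad q=a-b,\quad \sigma=s^2,\quad\tau=q^2+4 .
\]
Thus $\sigma-\tau=4(r-1)$. A state is described either by $\rho$ or by $U=(s,q)$, and a bar denotes the value at $\rho^\infty$. We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$ and $x_\pm=\max\{\pm x,0\}$. For smooth positive solutions, \eqref{sys} reads $\pa_tu=2\dv(a\zeta_A)$, $\pa_tv=2\dv(b\zeta_B)$, where $\zeta_A=\na a+r\na b$ and $\zeta_B=\na b+r\na a$. Equivalently,
\begin{equation}\label{zeta}
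\zeta_A+\zeta_B=(1+r)\na s,\qquad\zeta_A-\zeta_B=(1-r)\na q .
\end{equation}
For $\Phi\in C^2((0,\infty)^2)$ put $m_A=u\Phi_{uu}$, $m_B=v\Phi_{vv}$ and $n=r\Phi_{uv}$. Formally, $\frac{\mathrm d}{\mathrm dt}\int_\Omega\Phi(\rho)=-\int_\Omega Q_\Phi$, where
\begin{equation}\label{Q}
Q_\Phi=2\zeta_A\cdot\big[(m_A+n)\na s+(m_A-n)\na q\big]+2\zeta_B\cdot\big[(m_B+n)\na s-(m_B-n)\na q\big].
\end{equation}

\begin{dfn}[Controlled densities]
We call $\Phi$ \emph{controlled} if $m_A,m_B,n$ extend continuously to $\R_+^2$, $n$ vanishes on the axes, and
\begin{equation}\label{ctrl}
|m_i+n|\le C(1+r),\qquad|m_i-n|\le C|1-r|,\qquad i\in\{A,B\}.
\end{equation}
The class $\A$ consists of the controlled $\Phi$ that are affine in $\rho$ near $\rho=(1,1)$ and, for some $R$, on each of the two sets $\{s\ge R,\ \pm q\ge s/4\}$.
\end{dfn}

For controlled $\Phi$ we have $|Q_\Phi|\le C|\zeta|^2$, where $\zeta=(\zeta_A,\zeta_B)$. Integrating $\pa_b\Phi_u=2n/a$ and then $\pa_a\Phi_u=2m_A/a$, starting from $\rho^\infty$, gives $|\Phi_u|\le C(1+s^2+|\log a|)$. Hence $\Phi$, $a\Phi_u$ and $b\Phi_v$ extend continuously to $\R_+^2$, and
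\begin{equation}\label{growth}
a|\Phi_u|+b|\Phi_v|\le C(1+s^3),\qquad|\Phi|\le C(1+s^4).
\end{equation}
The constant depends only on the constant in \eqref{ctrl}, on $\rho^\infty$, and on $\Phi,D\Phi$ at $\rho^\infty$. If $m_A,m_B,n$ are bounded, then $s^3$ may be replaced by $s^2$.

\subsection{A family of energy functionals}
Suppose that $m_A=m_B=m$, and set $\alpha=m+n$ and $\beta=m-n$. Then
\begin{gather}
Q_\Phi=2\alpha(1+r)|\na s|^2+2\beta(1-r)|\na q|^2,\label{Qdiag}\\
\mathrm d\Phi_u=(\alpha\dd s+\beta\dd q)/a,\qquad\mathrm d\Phi_v=(\alpha\dd s-\beta\dd q)/b.\label{dPhi}
\end{gather}
For $\Phi=h$ one has $\alpha=1+r$ and $\beta=1-r$. Below, $J$ is the closed interval with endpoints $\sigma$ and $\tau$.

\begin{lem}[Family of energies]\label{lem:fam}
Let $\theta\in C^\infty(\R)$ be such that $\theta'$ has compact support. There is a controlled $\Phi_\theta$, depending linearly on $\theta$, with $m_A=m_B$, $\Phi_\theta(\rho^\infty)=0$ and $D\Phi_\theta(\rho^\infty)=0$, such that:
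\begin{enumerate}[label=(\alph*)]
\item $\alpha\in(1+r)[\min_J\theta,\max_J\theta]$ and $\beta\in(1-r)[\min_J\theta,\max_J\theta]$.
\item If $\theta\ge0$, then $\alpha\ge2\sqrt r\,\theta(\sigma)$. Moreover $|\beta|\ge c\int_J\theta$, where $c>0$ is uniform for $r$ in compact subsets of $(0,\infty)$.
\item There are $\theta^j$ with $|\theta^j|\le|\theta|$ and $\Phi_{\theta^j}\in\A$ such that $\Phi_{\theta^j}\to\Phi_\theta$ on $\R_+^2$, $(\alpha^j,\beta^j)\to(\alpha,\beta)$ on $\{s\ne2\}$, and $\beta^j\to\beta$ on $\{r>0\}$.
\end{enumerate}
\end{lem}

In particular $Q_{\Phi_\theta}\ge0$ for $\theta\ge0$, and $Q_{\Phi_\theta}$ is monotone in $\theta$. The choice $\theta=1$ gives the relative energy density $\Phi_1=h(\rho)-h(\rho^\infty)-Dh(\rho^\infty)\cdot(\rho-\rho^\infty)$.

\begin{proof}
In the half-plane $\{(\sigma,\tau):r>0\}$ we solve
\begin{equation}\label{wave}
\pa_\tau\alpha=\pa_\sigma\beta=-\frac{\alpha-\beta}{8r},\qquad(\alpha,\beta)=(2\theta(\sigma),0)\ \text{ on }\{\sigma=\tau\}.
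\end{equation}
For $(\hat\alpha,\hat\beta)=(\alpha,\beta)/\sqrt r$ this is the Volterra system
\[
\hat\alpha(\sigma,\tau)=2\theta(\sigma)+\int_\sigma^\tau\frac{\hat\beta}{8r}(\sigma,\tau')\dd\tau',\qquad
\hat\beta(\sigma,\tau)=\int_\sigma^\tau\frac{\hat\alpha}{8r}(\sigma',\tau)\dd\sigma'.
\]
Its Neumann series converges locally uniformly and involves only $\theta|_J$. The derivative $\pa_\sigma+\pa_\tau$ of the solution is the solution for $\theta'$. Together with \eqref{wave}, this shows that the solution is smooth. If $\theta\ge0$ on $J$, every term of the series for $\hat\alpha$ is nonnegative, and every term for $\hat\beta$ has the sign of $1-r$. Keeping the first nonzero terms gives (b). Comparing with the solution $(1+r,1-r)$ for $\theta=1$ gives (a). The series also gives, locally uniformly in $\{r>0\}$,
\begin{equation}\label{atom}
|\alpha-2\sqrt r\,\theta(\sigma)|+|\beta|\le C\int_J|\theta|.
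\end{equation}

Now use the coordinates $r$ and $S=u+v=(\sigma+\tau-4)/2$. For $m=(\alpha+\beta)/2$ and $n=(\alpha-\beta)/2$, system \eqref{wave} becomes
\[
\pa_rm=2\pa_Sn,\qquad r\,\pa_r(n/r)=2\pa_Sm .
\]
By (a) for $\theta'$, the right-hand sides are bounded for $r\le1$. So $m$ extends continuously to $r=0$, and $n=O(r|\log r|)$ there. The same two equations say that $\pa_v(m/u)=\pa_u(n/r)$ and $\pa_u(m/v)=\pa_v(n/r)$. Hence $m/u$, $n/r$, $m/v$ are the second derivatives of a function $\Phi_\theta$, which we normalize at $\rho^\infty$. It is controlled by (a).

For (c), multiply $\theta$ by smooth cutoffs that vanish near $4$ and near $+\infty$ and equal one outside $(4-1/j,4+1/j)\cup(j,\infty)$. Then $\Phi_{\theta^j}\in\A$ by (a), and \eqref{atom} for $\theta-\theta^j$ gives the convergence of the coefficients where $r>0$.

Consider a point with $r=0$ and $\sigma\ne4$. Choose $r_0\in(0,1)$ with $4\notin[\sigma,\sigma+4r_0]$. By \eqref{atom}, $(\alpha^j,\beta^j)\to(\alpha,\beta)$ uniformly near the segment of $\{r=r_0\}$ on which our point depends. The Volterra system started on $\{r=r_0\}$ has positive kernels in $\{r<r_0\}$. Comparison with multiples of $(1+r,1-r)$ therefore gives convergence at our point. Finally, the Hessians converge a.e.\ and are locally uniformly bounded in $(0,\infty)^2$. With \eqref{growth}, this yields $\Phi_{\theta^j}\to\Phi_\theta$ on $\R_+^2$.
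\end{proof}

\section{Analysis of weak solutions}\label{S:weak}

\subsection{Weak solutions}
The following is \cite[Def.~3.2]{BRYZ} in our notation. We assume $\en[\rho^{in}]<\infty$ and write $w=\log(u/v)+v-u$.

\begin{dfn}[Weak solution]\label{def:weak}
A measurable $\rho:\Omega\times(0,\infty)\to\R_+^2$ is a \emph{global weak solution} of \eqref{sys}--\eqref{bc} if the following hold for every $T>0$.
\begin{enumerate}[label=(\roman*)]
\item $u,v,uv\in L^\infty(0,T;L^1(\Omega))$ and $\pa_t\rho\in L^{4/3}(0,T;W^{1,4}(\Omega)')$. The functions $s$ and $f(a,b)$ belong to $L^2(0,T;H^1(\Omega))$, for every $f\in C^1(\R_+^2)$ with $|f|\le C(1+s)^2$ and $|Df|\le C|1-r|$.
\item There are $\zeta_A,\zeta_B\in L^2(\Omega\times(0,T))$ such that $\pa_tu=2\dv(a\zeta_A)$ and $\pa_tv=2\dv(b\zeta_B)$ when tested with functions in $L^4(0,T;W^{1,4}(\Omega))$, and $\rho(t)\to\rho^{in}$ in $W^{1,4}(\Omega)'$ as $t\to0$. Furthermore $\zeta_A+\zeta_B=(1+r)\na s$ and, as distributions,
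\begin{align}
\Psi(r)(\zeta_A-\zeta_B)&=\na[\Psi(r)(1-r)q]-q\na[\Psi(r)(1-r)],\label{z2}\\
2\,\Xi(r)\Big(\frac{\zeta_A}a-\frac{\zeta_B}b\Big)&=\na[\Xi(r)w]-\frac{w\,\Xi'(r)}{2(r-1)}\na[(r-1)^2],\label{z3}
\end{align}
for all $\Psi,\Xi\in C^1(\R_+)$ with $|\Psi|\le C\min\{|r-1|,1\}$, $|\Psi'|\le C$, $|\Xi|\le Cr$ and $|\Xi'|\le C\min\{r,|r-1|,1\}$.
\item Both masses are conserved, and $\en[\rho(T)]+\int_0^T\I\dd t\le\en[\rho^{in}]$, where $\I(t)=4\|\zeta(t)\|_2^2$.
\end{enumerate}
\end{dfn}

As in \cite{BRYZ}, the last terms of \eqref{z2} and \eqref{z3} are understood as locally integrable functions, formed with weak gradients. We fix a global weak solution until the end of Section~\ref{S:long}. Since $h$ is bounded below,
\[
E(t):=\int_t^\infty\I\dd t'<\infty,\qquad E(t)\to0\ \text{ as }t\to\infty.
\]
Ladyzhenskaya's inequality gives $s\in L^4(\Omega\times(0,T))$.

\subsection{A-priori estimates}
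The dissipation controls $\na q$ only with the weight $\kappa=\min\{1,|1-r|\}$. Regard $\kappa$ as a function of $(s,q)\in\R_+\times\R$ through $4r=s^2-q^2$, and set
\[
W(s,q)=\int_0^q\kappa(s,q')\dd q',\qquad Z(U)=(s,W(s,q)).
\]

\begin{lem}[Properties of $Z$]\label{lem:geo}
For two states $U,U_0$ let $\Lambda=|Z(U)-Z(U_0)|$.
\begin{enumerate}[label=(\alph*)]
\item $|\pa_sW|\le4$ and $|U-U_0|\le C(\Lambda+\Lambda^{1/3})$.
\item Let $K$ be a closed set of states which does not contain $\rho=(1,1)$ and is bounded outside the cone $\{|q|\le s/4\}$. There are $\delta_0,C>0$ such that, if $U_0$ lies within distance $\delta_0$ of $K$, then
\[
\kappa(U_0)|U-U_0|\le C\Lambda,\qquad|U-U_0|^2\le C(\Lambda+\Lambda^2).
\]
\item A Lipschitz function $f(s,q)$ with $|\pa_qf|\le C\kappa$ is a Lipschitz function of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\pa_s\kappa|\le s/2$, and $\pa_s\kappa$ vanishes outside $\{s^2-8\le q^2\le s^2\}$. This set meets $\{q\ge0\}$ in an interval of length at most $8/s$. Thus $|\pa_sW|\le4$. Consequently
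\[
|s-s_0|\le\Lambda,\qquad\Big|\int_{q_0}^q\kappa(s_0,q')\dd q'\Big|\le5\Lambda,
\]
and the same holds with $s$ in place of $s_0$. This proves (c).

For $\eps\le1$, the set $\{q':\kappa(s_0,q')<\eps\}$ has length at most $2\sqrt{8\eps}$. So the integral is at least $c\min\{|q-q_0|,|q-q_0|^3\}$ in modulus, which proves (a). It also proves (b) when $|q-q_0|\ge\delta_0$.

Let $|q-q_0|\le\delta_0$, with $\delta_0$ small. On the segment of integration, either $\kappa\ge c$, or $\kappa=|1-r|$ and $c\le|\pa_qr|\le C$. In both cases the integral is at least $c(\kappa(U_0)+|q-q_0|)|q-q_0|$ in modulus, and (b) follows.
\end{proof}

We use some standard facts from \cite[Sec.~6.1]{EG}. A function in $W^{1,1}_{loc}$ is approximately differentiable a.e., and its approximate and weak gradients agree. The approximate gradients of two functions agree a.e.\ on the set where the functions agree. If $f\in H^1$, then $\fint_{B_\ell(x)}|f-f(x)|^2=O(\ell^2)$ for a.e.\ $x$.

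\begin{lem}[Spatial regularity]\label{lem:reg}
For a.e.\ $t$, the function $U(t)$ is approximately differentiable a.e., and \eqref{zeta} holds a.e.\ with approximate gradients. Moreover $Z(U)\in H^1(\Omega)$, $|\na Z(U)|\le C|\zeta|$, and
\begin{equation}\label{P}
\|U-\bar U\|_p\le C_p\big(\I^{1/2}+\I^{1/6}\big)\qquad\text{for all }1\le p<\infty.
\end{equation}
\end{lem}

\begin{proof}
Choose countably many $\chi_j(a,b)\in C_c^\infty(\R^2\setminus\Gamma)$ such that near every state off $\Gamma$ one of them equals one. Let $(f_j)$ list the functions $\chi_j,a\chi_j,b\chi_j$. Fix $\Xi\in C_c^\infty((1/2,2))$ equal to one near $1$. By (i) and \eqref{z3}, for a.e.\ $t$ we have $s,f_j(U)\in H^1(\Omega)$ and $\Xi(r)w\in W^{1,1}_{loc}(\Omega)$.

On $\{r\ne1\}$, the function $U$ coincides piecewise with $H^1$ functions. On $\{r=1\}$ we have $q=\pm\sqrt{s^2-4}$, with $q=0$ if $s=2$. So $U$ is approximately differentiable a.e. Where $r\ne1$, \eqref{z2} with $\Psi=(1-r)/(1+r)$ and the product rule give \eqref{zeta}. Where $r=1$, \eqref{z3} gives
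\[
\frac{\zeta_A}a-\frac{\zeta_B}b=\frac{\na w}2=\frac{\na a+r\na b}a-\frac{\na b+r\na a}b .
\]
Together with the formula for $\zeta_A+\zeta_B$, this is again \eqref{zeta}.

The map $U\mapsto(s,\Xi(r)w,(f_j)_j)$ is continuous and proper. It is also injective. Indeed, the $f_j$ identify the states off $\Gamma$. Two different states of $\Gamma$ with the same $s$ have the opposite values $w=\pm(4\log a+a^{-2}-a^2)$, which vanish only for $a=1$. Hence the map is a homeomorphism onto a closed set. It follows that on almost every segment parallel to an axis, $U$ has a continuous representative, which is locally absolutely continuous on $\{r\ne1\}$.

On such a segment put $F=W(U)$. Where $r\ne1$, we have $|F'|\le4|s'|+\kappa|q'|\le C|\zeta|$. Where $r=1$, $F$ equals one of the two functions $W(s,\pm\sqrt{s^2-4})$ of $s$, and these are $4$-Lipschitz. Estimating the length of the image of $[x,y]$, we obtain
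\[
|F(y)-F(x)|\le|F([x,y])|\le\int_{[x,y]\cap\{r\ne1\}}|F'|+8\int_x^y|s'|\le C\int_x^y|\zeta| .
\]
Hence $W(U)\in H^1(\Omega)$, with the stated bound.

By the Poincar\'e--Sobolev inequality, there is a constant state $U_0$ with $\|Z(U)-Z(U_0)\|_p\le C_p\I^{1/2}$. Lemma~\ref{lem:geo}(a) gives \eqref{P} for $p\ge2$ with $U_0$ in place of $\bar U$. Mass conservation says that $\bar a=(\fint a^2)^{1/2}$ and $\bar b=(\fint b^2)^{1/2}$. Thus $|\bar U-U_0|\le C\|U-U_0\|_2$, and \eqref{P} follows.
\end{proof}

From now on, $Q_\Phi$ is defined by \eqref{Q} with approximate gradients.

\subsection{Energy balance}

\begin{prp}[Energy balance]\label{prp:bal}
Let $\Phi\in\A$ or $\Phi=\Phi_\theta$. For a.e.\ $t>0$,
\begin{equation}\label{bal}
\int_\Omega\Phi(\rho(t))\dd x=|\Omega|\,\Phi(\rho^\infty)+\int_t^\infty\!\!\int_\Omega Q_\Phi\dd x\dd t'.
\end{equation}
\end{prp}

\begin{proof}
We use a commutator argument in the spirit of \cite{DL}. By \eqref{P} and \eqref{growth}, $\int_\Omega\Phi(\rho(t_n))\to|\Omega|\Phi(\rho^\infty)$ whenever $\I(t_n)\to0$. So it suffices to prove, in the sense of distributions in time, that
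\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Phi(\rho)\dd x=-\int_\Omega Q_\Phi\dd x.
\end{equation}

\step{Step 1: reduction to bounded coefficients.}
By dominated convergence, \eqref{chain} passes to the limit if \eqref{ctrl} and \eqref{growth} hold uniformly, $\Phi$ converges pointwise, and $Q_\Phi$ converges a.e. We have $\na s=0$ a.e.\ on $\{s=2\}$, and $\na U=0$ a.e.\ on $\{s=2,r=0\}$. Lemma~\ref{lem:fam}(c) thus reduces the case of $\Phi_\theta$ to the case $\Phi\in\A$.

Let $\Phi\in\A$ equal the affine function $L_\pm$ on $\{s\ge R,\pm q\ge s/4\}$. Take smooth cutoffs with $\chi_0=1$ on $[1/4,1]$, $\chi_0=0$ on $[-1,-1/4]$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For large $k$ set
\[
\Phi^k=\chi(s/k)\Phi+\big(1-\chi(s/k)\big)\big[\chi_0(q/s)L_++(1-\chi_0(q/s))L_-\big].
\]
This differs from $\Phi$ only where $s\ge k$ and $|q|\le s/4$. There $u,v,r$ are comparable to $s^2$. So \eqref{ctrl} and \eqref{growth} give $|D^2\Phi^k|\le C$ there, uniformly in $k$, while $|D^2\Phi^k|\le Cs^{-2}$ for $s\ge2k$. Thus $\Phi^k$ satisfies \eqref{ctrl} uniformly and has bounded coefficients. We may therefore assume that
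\[
|m_i+n|\le C,\qquad|m_i-n|\le C\kappa,
\]
and that the coefficients are supported in a set $K$ as in Lemma~\ref{lem:geo}(b).

\step{Step 2: localization and mollification.}
Take a smooth partition of unity on $\overline\Omega$. Near the boundary, write $\Omega=\{x_2>\psi(x_1)\}$, flatten by the volume-preserving bi-Lipschitz map $\Theta(x)=(x_1,x_2-\psi(x_1))$, and reflect. The densities and the cutoff are extended evenly. The field $D\Theta\,\zeta_i$ is extended with odd normal component, and we call it $\zeta_i$ again. The test functions in (ii) need not vanish on $\pa\Omega$, so the two continuity equations hold across the flat boundary.

We are thus in an open subset of the plane, where $g=1+|\zeta|+|\na Z(U)|$ is square integrable in space and time, $U$ is approximately differentiable a.e., $\zeta_A=0$ a.e.\ on $\{a=0\}$, and $\zeta_B=0$ a.e.\ on $\{b=0\}$. For Lipschitz $\phi$ with compact support we will prove
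\begin{equation}\label{loc}
\frac{\mathrm d}{\mathrm dt}\int\phi\,\Phi(\rho)=-\int\phi\,Q_\Phi-2\int(a\Phi_u\zeta_A+b\Phi_v\zeta_B)\cdot\na\phi .
\end{equation}
The pairings of $\zeta_i$ with gradients are invariant under the change of variables. So summing \eqref{loc} over the partition gives \eqref{chain}.

Let $\eta_\ell$ be a spatial mollifier whose kernel is the square of a function in $C_c^\infty(B_1)$. Put $\rho_\ell=\eta_\ell*\rho+(\ell^4,\ell^4)$, and let $a_\ell,b_\ell,s_\ell,q_\ell,U_\ell$ be the variables of the state $\rho_\ell$. Identity \eqref{loc} holds for $\rho_\ell$, with $\zeta_A$ replaced by $\zeta_A^\ell=\eta_\ell*(a\zeta_A)/a_\ell$, and similarly for $B$. Denote the corresponding version of \eqref{Q} by $Q^\ell$. By the Cauchy--Schwarz inequality,
\[
|\zeta_i^\ell|^2\le\eta_\ell*|\zeta_i|^2 .
\]
In particular $\zeta_i^\ell\to\zeta_i$ a.e., including on the set where $\rho_i=0$. Since $\rho_\ell\to\rho$ in $L^2_{loc}$ and $a|\Phi_u|+b|\Phi_v|\le C(1+|\rho|)$, the first and last integrals in \eqref{loc} pass to the limit. It remains to prove that $Q^\ell\to Q_\Phi$ in $L^1_{loc}$.

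Fix $x$ and a constant state $U_0$, and let $\delta^2=\ell^4+\fint_{B_\ell(x)}|U-U_0|^2$. At $x$ we have
\begin{equation}\label{M}
|U_\ell-U_0|+\ell|\na U_\ell|\le C\delta,\qquad
|\na a_\ell-\na(\eta_\ell*a)|\le\frac{C\delta^2}{\ell\,a_\ell},
\end{equation}
and the analogous bound for $b$. Indeed, the triangle inequality in $L^2(\eta_\ell)$ bounds $U_\ell-U_0$. With the constant $c=a_\ell(x)$ we have
\[
2c\,\na a_\ell=\na\eta_\ell*[(a-c)(a+c)]=2c\,\na\eta_\ell*a+\na\eta_\ell*(a-c)^2 .
\]
The first expression, the Cauchy--Schwarz inequality and $|\na\eta_\ell|^2\le C\ell^{-4}\eta_\ell$ bound $\na a_\ell$. The second expression gives the last estimate in \eqref{M}.

\step{Step 3: domination.}
Let $\omega^2=\ell^2\fint_{B_\ell(x)}g^2\ge\ell^2$. By Poincar\'e's inequality we can choose $U_0$ with $\fint_{B_\ell(x)}|Z(U)-Z(U_0)|^2\le C\omega^2$. Then $\delta\le C(\omega+\omega^{1/3})$ by Lemma~\ref{lem:geo}(a). We claim that
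\begin{equation}\label{dom}
|\na s_\ell|+\kappa(U_\ell)|\na U_\ell|\le C\omega/\ell\qquad\text{if }U_\ell(x)\in K.
\end{equation}
For $\omega\ge\omega_0$, where $\omega_0$ is a small constant, this follows from \eqref{M}. For $\omega\le\omega_0$, the state $U_0$ is close to $K$, and Lemma~\ref{lem:geo}(b) gives $\kappa(U_0)\delta+\delta^2\le C\omega$. Since $\kappa$ is Lipschitz near $K$,
\[
\kappa(U_\ell)|\na U_\ell|\le C(\kappa(U_0)+\delta)\delta/\ell\le C\omega/\ell .
\]
If $\kappa(U_\ell)\ge1/2$, this also bounds $\na s_\ell$. Otherwise $\rho_\ell$ lies in a fixed compact subset of $(0,\infty)^2$, and \eqref{M} gives $|\na s_\ell|\le|\na(\eta_\ell*s)|+C\delta^2/\ell\le C\omega/\ell$. This proves \eqref{dom}. Hence $|Q^\ell|\le C\fint_{B_\ell(x)}g^2$, and this majorant converges in $L^1_{loc}$.

\step{Step 4: pointwise convergence.}
Take $U_0=U(x)$ at a point of approximate differentiability where $\fint_{B_\ell(x)}|Z(U)-Z(U_0)|^2=O(\ell^2)$, $\zeta^\ell\to\zeta$ and $\na(\eta_\ell*s)\to\na s$. Almost every point is of this kind. Then $U_\ell(x)\to U_0$, so we may assume $U_0\in K$.

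{\em Case 1: $r(x)\ne1$.} Lemma~\ref{lem:geo}(b) gives $\delta=O(\ell)$. The quotients $(U(x+\ell y)-U_0)/\ell$ converge in measure and are bounded in $L^2(B_1)$, so they converge in $L^1(B_1)$. Thus $\na(\eta_\ell*U)\to\na U$ at $x$. By \eqref{M}, $\na a_\ell\to\na a$ if $a(x)>0$. If $a(x)=0$, then $\na a_\ell$ is bounded, while $\zeta_A^\ell\to0$ and $n(U_\ell)\to0$. The same applies to $b$. Since
\[
Q^\ell=4\zeta_A^\ell\cdot(m_A\na a_\ell+n\na b_\ell)+4\zeta_B^\ell\cdot(m_B\na b_\ell+n\na a_\ell),
\]
we get $Q^\ell\to Q_\Phi$ at $x$.

{\em Case 2: $r(x)=1$.} The functions $|U(x+\ell y)-U_0|^2/\ell$ tend to zero in measure. By Lemma~\ref{lem:geo}(b) they are uniformly integrable on $B_1$. Hence $\delta^2=o(\ell)$. Now \eqref{M} gives $\kappa(U_\ell)|\na U_\ell|\le C\delta^2/\ell\to0$ and $\na s_\ell\to\na s$. As $m_i=n$ on $\Gamma$, we again have $Q^\ell\to Q_\Phi$.

The generalized dominated convergence theorem completes the proof.
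\end{proof}

\section{Long-time behavior}\label{S:long}

\begin{thm}[Convergence to the steady state for all masses]\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded, connected Lipschitz domain. Let $\rho$ be a global weak solution of \eqref{sys}--\eqref{bc} in the sense of Definition~\ref{def:weak}, with $\rho_A^\infty,\rho_B^\infty>0$. Set $\bar r=\sqrt{\rho_A^\infty\rho_B^\infty}$ and
\[
\gamma=\begin{cases}\lambda_1(1-\bar r)&\text{if }\bar r<1,\\ \lambda_1(1+\bar r)&\text{if }\bar r\ge1.\end{cases}
\]
Then $\en[\rho(t)]-\en[\rho^\infty]=E(t)$ for a.e.\ $t$. There is a constant $C$, depending on the solution, such that for all $t>0$,
\begin{align*}
\|\rho(t)-\rho^\infty\|_{1}&\le Ce^{-\gamma t},&E(t)&\le Ce^{-2\gamma t},&&\text{if }\rho^\infty\ne(1,1),\\
\|\rho(t)-\rho^\infty\|_{1}&\le Ct^{-1/2},&E(t)&\le Ct^{-2},&&\text{if }\rho^\infty=(1,1).
\end{align*}
\end{thm}

\begin{remark}
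In the physical variables of \cite{BRYZ}, $\bar r$ is multiplied by the coupling constant of that paper and $\lambda_1$ is divided by $4$.
\end{remark}

\begin{remark}
The theorem does not assert that a global weak solution exists, and for some data none does. The inequality $\en[\rho^{in}]\ge\en[\rho^\infty]$ is necessary, as also follows from \cite[Thm.~5.1]{BRYZ}. It fails if the gangs initially occupy complementary halves of $\Omega$ with density $2M$, where $M>2\log2$. It therefore also fails for suitable smooth positive approximations of these data with $\rho_A^{in}\rho_B^{in}<1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The energy identity is \eqref{bal} for $\Phi_1$. It suffices to prove the bounds for a.e.\ large $t$. Indeed, $t\mapsto\rho(t)$ is continuous in $W^{1,4}(\Omega)'$, and the $L^1$ norm is lower semicontinuous for this convergence. All times below are chosen outside the relevant null sets. By symmetry, assume $\bar q\ge0$. Write
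\[
z=s-\bar s,\qquad\xi=q-\bar q,\qquad G=E^{1/2}.
\]
If $G(t)=0$ for some $t$, then $\rho=\rho^\infty$ afterwards by \eqref{P}. So we assume $G>0$. By mass conservation, the functions
\begin{equation}\label{y}
y^\pm=\frac{u-\bar u}{2\bar a}\pm\frac{v-\bar v}{2\bar b},\qquad y^+=z+O(|U-\bar U|^2),\quad y^-=\xi+O(|U-\bar U|^2),
\end{equation}
have mean zero. Also $\|\rho-\rho^\infty\|_1\le C\|U-\bar U\|_2$.

\step{Step 1: if $\bar r=1$, then $\|U(t)-\bar U\|_\infty\to0$.}
For $\Psi\in C_c^\infty(\R^2\setminus\Gamma)\subset\A$, \eqref{bal} gives $\int_\Omega\Psi(\rho(t))\to0$. Together with the mass bound, this implies $\int_\Omega(1-r)_+\to0$. Since
\[
\int_\Omega(\bar ba-\bar ab)^2\dd x=2\int_\Omega(1-r)\dd x,
\]
both $1-r$ and $\bar ba-\bar ab$ tend to zero in measure. Hence $U(t)\to\bar U$ in measure.

Let $\nu(U)=\max\{|\sigma-\bar\sigma|,\big|q|q|-\bar q^2\big|\}$. Fix $\delta\in(0,1/2)$, with $2\delta<\bar q^2$ if $\bar q>0$. On the rectangle $\{\nu\le2\delta\}$ we have $\big|q|q|-\bar q^2\big|=|\tau-\bar\sigma|$ and $|r-1|\le1/2$. Given $\delta/2\le\delta'<\delta''\le2\delta$, put $\eps=(\delta''-\delta')/4$. Choose $0\le\theta\le1$ with $\theta(x)=0$ for $|x-\bar\sigma|\le\delta'$ and $\theta(x)=1$ for $|x-\bar\sigma|\ge\delta'+\eps$. With $\psi(x)=\min\{x_+,1\}$, define
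\[
f=\max\Big\{\psi\Big(\frac{|\sigma-\bar\sigma|-\delta'}\eps-1\Big),\ \psi\Big(\frac{\big|q|q|-\bar q^2\big|-\delta'}\eps-3\Big)\Big\}.
\]
Then $\Phi_\theta=f=0$ on $\{\nu\le\delta'\}$, and $f=1$ on $\{\nu\ge\delta''\}$. Where $\pa_sf\ne0$, we have $\theta(\sigma)=1$. Where $\pa_qf\ne0$, we have $|1-r|\ge\eps/4$ and $\int_J\theta\ge\eps$. By Lemmas~\ref{lem:geo}(c) and~\ref{lem:fam}(b), $f(U)\in H^1(\Omega)$ and $|\na f(U)|^2\le C\eps^{-4}Q_{\Phi_\theta}$. For large times, $f(U)$ vanishes on at least half of $\Omega$. The Poincar\'e--Sobolev inequality then gives
\begin{equation}\label{meas}
|\{\nu(U)\ge\delta''\}|\le\|f(U)\|_8^8\le C\Big(\eps^{-4}\int_\Omega Q_{\Phi_\theta}\dd x\Big)^4 .
\end{equation}

Let $\delta_j=\delta(1-2^{-j-1})$, and let $\theta_j$ belong to the pair $(\delta_j,\delta_{j+1})$. Starting from a large $t_0$, set
\[
F_j=\int_{t_j}^\infty\!\!\int_\Omega Q_{\Phi_{\theta_j}}=\int_\Omega\Phi_{\theta_j}(\rho(t_j)),
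\]
and choose $t_{j+1}\in(t_j,t_j+2^{-j-1})$ at which $\int_\Omega Q_{\Phi_{\theta_j}}\le2^{j+3}F_j$ and $\I\le2^{j+3}$. By \eqref{growth}, \eqref{P} and \eqref{meas} at time $t_{j+1}$,
\[
F_{j+1}\le C\|1+s^4\|_2\,|\{\nu(U)\ge\delta_{j+1}\}|^{1/2}\le C^{j+1}F_j^2 .
\]
The constant is independent of $t_0$, and $F_0\le E(t_0)$. So $F_j\to0$ if $t_0$ is large. The function $\theta$ belonging to $(\delta,2\delta)$ satisfies $\theta\le\theta_j$ for all $j$. Therefore $Q_{\Phi_\theta}=0$ after time $t_0+1$, and \eqref{meas} gives $\nu(U)\le2\delta$ there. As $\delta$ can be arbitrarily small, the claim follows.

\step{Step 2: the case $\rho^\infty=(1,1)$.}
Taylor expansion gives $\Phi_1=2z^2+\frac1{24}\xi^4+o(z^2+\xi^4)$ at $\bar U$. By Step~1, $E$ is comparable to $\|z\|_2^2+\|\xi\|_4^4$ for large times. By \eqref{y}, $|\int_\Omega z|\le C\|U-\bar U\|_2^2$. Poincar\'e's inequality and \eqref{P} thus give, when $\I\le1$,
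\[
E\le C\big(\I+\|U-\bar U\|_4^4\big)\le C\I^{2/3}.
\]
For $\I\ge1$ this inequality of \L ojasiewicz type holds because $E$ is bounded. Hence $E'\le-cE^{3/2}$, so $E\le Ct^{-2}$ and $\|U-\bar U\|_4\le CE^{1/4}\le Ct^{-1/2}$. From now on $\rho^\infty\ne(1,1)$.

\step{Step 3: estimates at almost every time.}
Let $\chi$ be a smooth cutoff with small support, equal to one near $\bar U$. If $\bar r\ne1$, the function $\chi|U-\bar U|^2+(1-\chi)(1+u+v)$ belongs to $\A$ and is at least $c|U-\bar U|^2$. So \eqref{bal} gives
\begin{equation}\label{off}
\|U-\bar U\|_2\le CG\qquad(\bar r\ne1).
\end{equation}
If $\bar r=1$, then $\bar q>0$. Near $\bar U$ we have $\Phi_1=2z^2+O(|U-\bar U|^3)$ and $|\xi|\le C(|z|+|1-r|)$. For large $M$ it follows that $\Phi_1+M\chi|1-r|^3\ge c(z^2+|\xi|^3)$ near $\bar U$. Since $\chi|1-r|^3\in\A$, Step~1 and \eqref{bal} give, for large times,
\begin{equation}\label{on}
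\|z\|_2^2+\|\xi\|_3^3\le CG^2\qquad(\bar r=1).
\end{equation}
In both cases,
\begin{equation}\label{both}
\|U-\bar U\|_2^2\le CG^{4/3}.
\end{equation}

\step{Step 4: the Fourier modes.}
Let $(\varphi_k)_{k\ge0}$ be orthonormal Neumann eigenfunctions, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$. By \cite{Gr}, $1-\Delta:W^{1,p_0}(\Omega)\to W^{1,p_0'}(\Omega)'$ is an isomorphism for some $p_0>2$. So $\varphi_k\in W^{1,p_0}(\Omega)\subset L^\infty(\Omega)$. The fluxes belong to $L^1(0,T;L^{p_0'}(\Omega))$, so by density $\varphi_k$ is an admissible test function.

Put $c_k^\pm=\int_\Omega y^\pm\varphi_k$, $w^+=z$ and $w^-=\chi\xi$. \emph{When $\bar r=1$, only the quantities with superscript $+$ are used.} Then $y^\pm-w^\pm=O(|U-\bar U|^2)$ and $|\na w^\pm|\le C|\zeta|$. By \eqref{zeta}, the flux of $y^\pm$ is
\[
\frac a{\bar a}\zeta_A\pm\frac b{\bar b}\zeta_B=(1\pm\bar r)\na w^\pm+O(|U-\bar U||\zeta|).
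\]
Therefore $\frac{\mathrm d}{\mathrm dt}c_k^\pm=-(1\pm\bar r)\lambda_kc_k^\pm+f_k^\pm$, where $|f_k^\pm|\le C_k(\|U-\bar U\|_2^2+\|U-\bar U\|_p\I^{1/2})$ for some $p<\infty$. By \eqref{P} and \eqref{both}, for large $t$,
\begin{equation}\label{force}
\int_t^{t+1}|f_k^\pm|\dd t'\le C_kG(t)^{4/3}.
\end{equation}
Let $\Sigma_N=\sum_{\pm}\sum_{k=1}^N|c_k^\pm|$. Splitting the eigenfunction expansion, and using $c_0^\pm=0$ and \eqref{both}, we find
\begin{equation}\label{split}
\|w^\pm\|_2^2\le C\lambda_{N+1}^{-1}\I+2\Sigma_N^2+C_NG^{8/3}.
\end{equation}

Our goal is the following pair of estimates. For every $\eps>0$ there are $N$ and $C_\eps$ such that, for large $t$,
\begin{gather}
G(t+3)\le\eps G(t)+C_\eps\sup_{[t,t+1]}\Sigma_N,\label{key}\\
\|\rho(t')-\rho^\infty\|_1\le CG(t)\qquad\text{for a.e.\ }t'\ge t+2.\label{key2}
\end{gather}
For $\bar r\ne1$, \eqref{key2} follows from \eqref{off}. Moreover $\Phi_1\le C\big((w^+)^2+(w^-)^2+|U-\bar U|^{12}\big)$ for all states. Choose a time in $(t,t+1)$ at which $\I\le G(t)^2$. At that time, \eqref{bal}, \eqref{P} and \eqref{split} give
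\[
G(t+1)^2\le C\lambda_{N+1}^{-1}G(t)^2+C\Sigma_N^2+C_NG(t)^{8/3}.
\]
Taking first $N$ and then $t$ large, we obtain \eqref{key}.

\step{Step 5: proof of \eqref{key} and \eqref{key2} for $\bar r=1$.}
The modes of $\xi$ are now undamped at the linear level. We will instead bound $\xi$ from below in terms of $z$. By Step~1, we may assume that $U$ takes values in a small square $\mathcal O$ centered at $\bar U$.

For small $\mu>0$ let $s_\mu=\bar s-\mu$ and $q_\mu=(s_\mu^2-4)^{1/2}$. Call $\theta$ a \emph{cutoff at level $\mu$} if $0\le\theta\le1$ and $\{\theta>0\}=(-\infty,s_\mu^2)$. We claim that in $\mathcal O$, with $C$ independent of $\mu$ and $\theta$,
\begin{equation}\label{sign}
\Phi_\theta\le C(z+\mu)_-^2,\qquad\text{and}\qquad\Phi_\theta<0\ \text{ if }s\ge s_\mu\text{ and }q<q_\mu .
\end{equation}
By Lemma~\ref{lem:fam}(a), $\Phi_\theta$ and $D\Phi_\theta$ vanish on $\{s\ge s_\mu,q\ge q_\mu\}$. Along any path $U'$ from this set to $U$, we have $\Phi_\theta(\rho)=\int(\rho-\rho')\cdot\mathrm d\,D\Phi_\theta(\rho')$. By \eqref{dPhi}, this equals
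\[
\int\alpha(U')\big[2(s-s')+O(|U-U'|^2)\big]\dd s'+\beta(U')\big[2(q-q')+O(|U-U'|^2)\big]\dd q' .
\]
Start from $(\max\{s,s_\mu\},\max\{q,q_\mu\})$, decrease $q'$ to $q$, and then decrease $s'$ to $s$. The first leg is present only if $q<q_\mu$, and on it $\beta\le0$. If $\mathcal O$ is small, this leg contributes at most
\[
\int_q^{q_\mu}|\beta|\big[C(z+\mu)_-^2-(q'-q)\big]\dd q' .
\]
The second leg contributes $O((z+\mu)_-^2)$. By Lemma~\ref{lem:fam}(b), $\beta\ne0$ on the first leg for $q'<q_\mu$. This proves \eqref{sign}.

Fix $\eps\in(0,1)$ and a large $t$. Write $G=G(t)$ and $Y^2=\int_t^{t+1}\|z\|_2^2\dd t'$. At times after $t$, \eqref{y}, \eqref{on} and \eqref{both} give $|\int_\Omega z|\le CG^{4/3}$ and $\|z\|_2\le CG$. Thus
\[
\tfrac12\eps G|\Omega|\le\int_\Omega(z+\eps G)\dd x\le CG\,|\{z>-\eps G\}|^{1/2},
\]
so that $|\{z>-\eps G\}|\ge c\eps^2$. It follows that
\begin{equation}\label{poin}
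\|(z+\mu)_-\|_4\le C_\eps\|\na(z+\mu)_-\|_2\qquad\text{for all }\mu\ge\eps G .
\end{equation}

Now let $\mu=\eps G+MY$, where $M$ depends only on $\eps$ and is chosen below. Since $Y\le CG$, we have $\mu\le C_\eps G$, which is small for large $t$. Put $\mu_j=(2-2^{-j})\mu$ and $\mu_j'=(\mu_j+\mu_{j+1})/2$. Let $\theta_j$ be a cutoff at level $\mu_j$ that equals one for $\sigma\le s_{\mu_j'}^2$. Choose $t_0\in(t,t+1)$ with $\|z(t_0)\|_2\le Y$. Given $t_j$, let $Y_j=\|(z(t_j)+\mu_j)_-\|_2^2$. By Lemma~\ref{lem:fam}(b), \eqref{bal} and \eqref{sign},
\[
\int_{t_j}^\infty\|\na(z+\mu_j')_-\|_2^2\dd t'\le C\int_{t_j}^\infty\!\!\int_\Omega Q_{\Phi_{\theta_j}}\le CY_j .
\]
Choose $t_{j+1}\in(t_j,t_j+2^{-j-1})$ at which $\|\na(z+\mu_j')_-\|_2^2\le C2^jY_j$. By \eqref{poin},
\[
Y_{j+1}\le(\mu_{j+1}-\mu_j')^{-2}\|(z(t_{j+1})+\mu_j')_-\|_4^4\le C_\eps16^j\mu^{-2}Y_j^2 .
\]
As $Y_0/\mu^2\le M^{-2}$, we can fix $M$ so large that $Y_j\to0$.

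A cutoff $\theta$ at level $2\mu$ satisfies $\theta\le\theta_j$ for all $j$. Hence $Q_{\Phi_\theta}=0$ after time $t+2$. For these times, Lemma~\ref{lem:fam}(b) and \eqref{poin} give $z\ge-2\mu$. Also $\int_\Omega\Phi_\theta(\rho)=0$ by \eqref{bal}, so \eqref{sign} forces $q\ge q_{2\mu}$. Thus $\xi\ge-C\mu$. Using \eqref{y}, we get
\[
\|U-\bar U\|_1\le C\mu+\Big|\int_\Omega z\Big|+\Big|\int_\Omega\xi\Big|\le C\mu+C\|U-\bar U\|_\infty\|U-\bar U\|_1 .
\]
By Step~1 the last term can be absorbed. So after time $t+2$,
\begin{equation}\label{L1}
\|U-\bar U\|_1\le C\mu,
\end{equation}
with $C$ independent of $\eps$. Taking $\eps=1/2$ proves \eqref{key2}.

Choose a time in $(t+2,t+3)$ at which $\I\le G^2$. We use Nash's inequality $\|f\|_2^2\le C\|f\|_1(\|\na f\|_2+\|f\|_1)$. With \eqref{L1}, it gives $\|z\|_2^2\le C\mu(G+\mu)$. For $d=|1-r|$ we have $\int d^2\le\int d\le C\mu$, and $\|\na d^2\|_2\le CG$ by Lemma~\ref{lem:geo}(c). Nash's inequality for $d^2$ and H\"older's inequality yield
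\[
\int_\Omega d^4\le C(G+\mu)\int_\Omega d^2\le C(G+\mu)\mu^{2/3}\Big(\int_\Omega d^4\Big)^{1/3}.
\]
Consequently $\int d^3\le(\int d)^{1/3}(\int d^4)^{2/3}\le C\mu(G+\mu)$. Since $\Phi_1\le C(z^2+d^3)$ in $\mathcal O$, we obtain from \eqref{bal}
\[
G(t+3)^2\le C\mu(G+\mu)\le C\eps G^2+C_\eps Y^2 .
\]
Integrating \eqref{split} over $(t,t+1)$ gives $Y^2\le C\lambda_{N+1}^{-1}G^2+2\sup_{[t,t+1]}\Sigma_N^2+C_NG^{8/3}$. Choosing $\eps$ small, then $N$ large, and then $t$ large proves \eqref{key}.

\step{Step 6: the exponential rate.}
Let $\varrho=e^{-3\gamma}$, and fix $N$ as in \eqref{key} for $\eps=\varrho/4$. Let $P$ be the sum of those $|c_k^\pm|$, $1\le k\le N$, for which $1\pm\bar r>0$. These modes have $(1\pm\bar r)\lambda_k\ge\gamma$. By \eqref{force},
\[
P(t')\le e^{-\gamma(t'-t)}P(t)+CG(t)^{4/3}\qquad\text{for }t\le t'\le t+3 .
\]
If $\bar r>1$, the modes $c_k^-$ are unstable, but they are bounded by mass conservation. Therefore
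\[
|c_k^-(t)|=\Big|\int_t^\infty e^{-(\bar r-1)\lambda_k(t'-t)}f_k^-(t')\dd t'\Big|\le CG(t)^{4/3}.
\]
Combining this with \eqref{key} and $G\to0$, we find for large $t$
\begin{equation}\label{rec}
P(t+3)\le\varrho P(t)+CG(t)^{4/3},\qquad G(t+3)\le\tfrac\varrho2G(t)+CP(t).
\end{equation}
Fix $\varrho_1\in(\varrho,\varrho^{3/4})$. For small $\eta>0$ and large $t$, the quantity $P+\eta G$ contracts by the factor $\varrho_1$ in each step. Thus $G(3j)^{4/3}\le C\varrho_1^{4j/3}$, and $\varrho_1^{4/3}<\varrho$. The first inequality in \eqref{rec} now gives $P(3j)\le C\varrho^j$, and the second gives $G(3j)\le C\varrho^j$. Since $G$ is nonincreasing, $G(t)\le Ce^{-\gamma t}$. Together with \eqref{key2}, this proves the theorem.
\end{proof}

\section{Optimality of the rates}\label{S:opt}

\begin{prp}[The rates are attained]\label{prp:opt}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\Omega$ be smooth or a rectangle, and let $\rho^\infty\in(0,\infty)^2$ satisfy $\bar r\ne1$. There is a global weak solution with mean $\rho^\infty$ for which $e^{\gamma t}\|\rho(t)-\rho^\infty\|_1$ has a positive limit.
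\item Let $\Omega$ be a rectangle. There is a global weak solution with mean $(1,1)$ for which $t^{1/2}\|\rho(t)-\rho^\infty\|_1$ has a positive limit.
\end{enumerate}
\end{prp}

\begin{proof}
We use the Lyapunov--Perron method. Let $L$ be a self-adjoint operator with compact resolvent, and let $V_j$ be the domain of $|L|^{j/2}$. Let $\delta>0$ be such that $-\delta$ is not an eigenvalue. On $(T,\infty)$, the equation $w'=Lw+F$ has a solution, linear in $F$, with
\begin{equation}\label{LP}
\|e^{\delta t}w\|_{L^2V_3}+\|e^{\delta t}w\|_{L^\infty V_2}+\|e^{\delta t}w'\|_{L^2V_1}\le C\|e^{\delta t}F\|_{L^2V_1},
\end{equation}
where $C$ is independent of $T$. To see this, integrate the modes with eigenvalue less than $-\delta$ from $T$ and the others from $\infty$, and apply Young's convolution inequality.

The solutions constructed below are bounded and bounded away from zero, and they belong to $L^2H^2\cap H^1L^2$ locally in time. After a time shift they therefore satisfy Definition~\ref{def:weak}, with equality in (iii).

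\step{Part (a).}
For $y=(y^+,y^-)$ as in \eqref{y}, the system reads $y'=Ly+B(y,y)$ on functions of mean zero. Here $L=\operatorname{diag}((1+\bar r)\Delta,(1-\bar r)\Delta)$ with Neumann conditions, and $V_j$ carries the $H^j$ norm for $j\le3$. The bilinear term satisfies $\|B(y,\tilde y)\|_{H^1}\le C\|y\|_{H^2}\|\tilde y\|_{H^3}$.

Let $y^0=e^{-\gamma t}(0,\varphi_1)$ if $\bar r<1$, and $y^0=e^{-\gamma t}(\varphi_1,0)$ if $\bar r>1$. Choose an admissible $\delta\in(\gamma,2\gamma)$. In the norms of \eqref{LP}, the map $w\mapsto B(y^0+w,y^0+w)$ has size and Lipschitz constant $O(e^{-(2\gamma-\delta)T})$ on the unit ball. For large $T$, the contraction principle gives a solution $y=y^0+O(e^{-\delta t})$ in $H^2(\Omega)$.

\step{Part (b).}
By scaling, it suffices to construct a solution depending only on $x\in(0,\pi)$. Let $\langle\cdot\rangle$ denote the mean. For $X=u-v$ and $Y=u+v-2$, the system is
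\[
X_t=\tfrac12(XY_x-YX_x)_x,\qquad Y_t=\big(2Y+\tfrac14(Y^2-X^2)\big)_{xx}.
\]
Put $\vartheta=\log t$, $X=t^{-1/2}f$ and $Y=t^{-1}y$, where $y=\frac18(f^2-\langle f^2\rangle)+g$. Here $f$ and $g$ have mean zero and satisfy Neumann conditions. The equations become
\begin{gather}
f_\vartheta=\mathcal N(f)+\tfrac12(fg_{xx}-gf_{xx}),\qquad\mathcal N(f)=\tfrac12f+\tfrac1{16}\big(\tfrac13f^3+\langle f^2\rangle f\big)_{xx},\label{feq}\\
e^{-\vartheta}g_\vartheta-2g_{xx}=e^{-\vartheta}\big[y+\tfrac14(y^2)_{xx}-\tfrac14(ff_\vartheta-\langle ff_\vartheta\rangle)\big].\label{geq}
\end{gather}

Let $H^{-1}$ be the dual of the space of $H^1$ functions of mean zero, normed by $\|\phi_x\|_{L^2}$. The functional
\[
\int_0^\pi\big(\tfrac1{12}f^4+\tfrac14\langle f^2\rangle f^2\big)\dd x-4\|f\|_{H^{-1}}^2
\]
is coercive and weakly lower semicontinuous on the $L^4$ functions of mean zero, and it takes negative values. So it has a minimizer $f_*\ne0$. The Euler--Lagrange equation is $\mathcal N(f_*)=0$ with Neumann conditions, and $f_*$ is smooth because $\langle f_*^2\rangle>0$. The linearization
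\[
Lw=\tfrac12w+\tfrac1{16}\big((f_*^2+\langle f_*^2\rangle)w+2\langle f_*w\rangle f_*\big)_{xx}
\]
is self-adjoint in $H^{-1}$, with compact resolvent. Its spaces $V_1,V_2,V_3$ consist of the functions of mean zero in $L^2$, in $H^1$, and in $H^2$ with Neumann conditions. Choose an admissible $\delta\in(0,1/4)$, write $f=f_*+w$, and use \eqref{LP} in the variable $\vartheta$.

For the linear problem $e^{-\vartheta}g_\vartheta-2g_{xx}=F$ with $g(T)=0$ and $T\ge0$, test with $-e^{3\vartheta/2}g_{xx}$ and use $\|g_x\|_{L^2}\le\|g_{xx}\|_{L^2}$. This gives
\begin{equation}\label{gest}
\|e^{3\vartheta/4}g\|_{L^2H^2}+\|e^{\vartheta/4}g\|_{L^\infty H^1}\le C\|e^{3\vartheta/4}F\|_{L^2L^2}.
\end{equation}
Consider $(w,g)$ in the unit balls of the left-hand sides of \eqref{LP} and \eqref{gest}. We use the product estimate $\|\phi\psi\|_{H^2}\le C(\|\phi\|_{H^1}\|\psi\|_{H^2}+\|\phi\|_{H^2}\|\psi\|_{H^1})$. The right-hand side of \eqref{feq} minus $Lw$ has size and Lipschitz constant $O(e^{-\delta T})$ in the norm on the right of \eqref{LP}. The right-hand side of \eqref{geq} has size and Lipschitz constant $O(e^{-T/4})$ in the norm on the right of \eqref{gest}. Both have mean zero.

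For large $T$, the contraction principle gives a solution with $f\to f_*$ and $g\to0$ in $H^1$. Thus $\rho(t)=(1,1)+\frac12t^{-1/2}(f_*,-f_*)+o(t^{-1/2})$ uniformly in $x$, which proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A.~Alsenafi and A.~B.~T.~Barbaro, A convection--diffusion model for gang territoriality, \emph{Physica A} 510 (2018), 765--786.

\bibitem{BRYZ} A.~B.~T.~Barbaro, N.~Rodr\'iguez, H.~Yolda\c{s} and N.~Zamponi, Analysis of a cross-diffusion model for rival gangs interaction in a city, \emph{Commun. Math. Sci.} 19 (2021); arXiv:2009.04189.

\bibitem{Bo} D.~Bothe, Global strong solutions for the affine Darken class of Maxwell--Stefan diffusion systems, arXiv:2610.00166 (2026).

\bibitem{CJZ} X.~Chen, A.~J\"ungel and M.~Zhang, Construction of entropies for cross-diffusion systems, arXiv:2611.06578 (2026).

\bibitem{DG} E.~De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino} 3 (1957), 25--43.

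\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DSY} R.~Ducasse, F.~Santambrogio and H.~Yolda\c{s}, A cross-diffusion system obtained via (convex) relaxation in the JKO scheme, \emph{Calc. Var. Partial Differential Equations} 62 (2023); arXiv:2111.13764.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FH} M.~Fuest and S.~Heydari, A cross-diffusion system modelling rivaling gangs: global existence of bounded solutions and FCT stabilization for numerical simulation, arXiv:2312.08147 (2023).

\bibitem{GJ} N.~Geltner and A.~J\"ungel, Large-time asymptotics for general cross-diffusion systems and novel convex Sobolev inequalities, arXiv:2609.27477 (2026).

\bibitem{Gr} K.~Gr\"oger, A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations, \emph{Math. Ann.} 283 (1989), 679--687.

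\bibitem{Lax} P.~D.~Lax, Shock waves and entropy, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 603--634.

\end{thebibliography}

\end{document}
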